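\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Or}{\mathcal O}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\p}{\partial}
\newcommand{\st}{{*}}

\begin{document}

\title{Homology of Lie algebroids from Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabowski, Marmo, and Michor showed that the odd volume forms of a Lie
algebroid give generating operators of square zero for the Schouten
bracket, all with the same homology. We deduce this from Cartan's formula
for a single section: the error in the generating identity commutes with
exterior multiplication and vanishes at $1$. The results on modular classes
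follow from the same formula.
\end{abstract}

\maketitle

\section{Introduction}

A volume form $\mu$ of a Lie algebroid $E$ identifies multisections with
forms, and so turns the de~Rham differential into an operator $\p$ on
multisections. This operator has square zero and generates the Schouten
bracket (see \cite{Ko}, \cite{Xu}, \cite{KS}). Grabowski, Marmo, and Michor
\cite[Theorems 3.4 and 3.6]{GMM} proved the same for odd volume forms, which
exist on every $E$. They showed that the resulting homology does not depend
on the odd volume form, and that for orientable $E$ it is Poincar\'e dual to
the cohomology. We give a short proof of all these statements (Theorems
\ref{thm:gen} and \ref{thm:hom}) and of their application to modular classes
(Theorems \ref{thm:mod} and \ref{thm:elw}).

The step which takes work is the generating property. In \cite{GMM} and
\cite{Xu} it is derived from the formula that expresses $i_{[a,b]}$, for
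arbitrary multisections $a$ and $b$, as a double commutator of $d$ with
$i_a$ and $i_b$. That formula is quoted there, and it carries the
difficulty; a full treatment is in \cite[4.4]{Ma}. Huebschmann \cite{Hu1},
\cite{Hu2} and Mich\'ea and Novitchkov \cite{MN} instead construct a
generating operator first, and compare it with $d$ afterwards; in
\cite{Hu2} and \cite{MN} the comparison is a computation in a local frame. A
third way, which goes back to Koszul \cite{Ko} and is developed in
\cite{BF}, uses the calculus of graded differential operators: an operator
of second order defines a biderivation, which one then identifies with the
Schouten bracket.

Our proof needs none of these intermediate results. Cartan's formula for one
section $X$, read on multisections, computes $\p(X\wedge a)+X\wedge\p a$.
One subtraction then shows that the error $D(a)$ in the generating identity
for $[a,b]$ satisfies
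\[
D(X\wedge a)=X\wedge D(a).
\]
Since $D(1)=0$, there is no error. The independence of the homology needs no
computation at all, because each $\p$ is by definition a copy of one and the
same differential on odd forms. The theorems are known, and our contribution
is only this shorter route to them. Its closest relatives are listed in
Remark \ref{rem:credit}.

\section{Forms and generating operators}

\subsection{The Schouten bracket}
Let $E$ be a Lie algebroid of rank $n$ over a paracompact manifold $M$, with
anchor $\rho$, and let $\A(E)=\bigoplus_k\A^k(E)$, where
$\A^k(E)=\Sec(\bigwedge^kE)$. Throughout, $f$ is a function, $X,Y$ are
sections of $E$, and $a,b,c$ are homogeneous multisections. Our conventions
are those of \cite{GMM}. The Schouten bracket has degree $-1$, extends the
bracket of sections, and satisfies $[X,f]=\rho(X)f$ and
\begin{align*}
[a,b]&=-(-1)^{(|a|-1)(|b|-1)}[b,a],\\
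[a,b\wedge c]&=[a,b]\wedge c+(-1)^{(|a|-1)|b|}\,b\wedge[a,c].
\end{align*}
In particular, $[X,\cdot\,]$ is a derivation of degree $0$, and $[1,b]=0$.
Expanding $[b,X\wedge a]$ by the second rule and reversing the three
brackets by the first gives
\begin{equation}\label{eq:leibniz}
[X\wedge a,b]=X\wedge[a,b]+(-1)^{|a|}\,a\wedge[X,b].
\end{equation}
An $\mathbb R$-linear operator $\p$ of degree $-1$ on $\A(E)$ is a
\emph{generating operator} if
\begin{equation}\label{eq:gen}
[a,b]=(-1)^{|a|}\bigl(\p(a\wedge b)-\p a\wedge b\bigr)-a\wedge\p b
\quad\text{for all }a,b.
\end{equation}

\subsection{Cartan's formula}\label{sec:cartan}
We regard a $k$-form $\omega\in\Sec(\bigwedge^kE^*)$ as a
$C^\infty(M)$-linear functional on $\A^k(E)$, and put
$(i_a\omega)(c)=\omega(a\wedge c)$. The cohomology $H^*(E,d)$ is that of the
usual differential, with $d^2=0$,
\begin{multline}\label{eq:d}
d\omega(X_0\wedge\dots\wedge X_k)
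=\sum_i(-1)^i\rho(X_i)\,
 \omega(X_0\wedge\dots\widehat{X_i}\dots\wedge X_k)\\
+\sum_{i<j}(-1)^{i+j}\omega([X_i,X_j]\wedge X_0\wedge
 \dots\widehat{X_i}\dots\widehat{X_j}\dots\wedge X_k).
\end{multline}
Put $\Lie_a=i_a\,d-(-1)^{|a|}d\,i_a$, so that $\Lie_X=i_X\,d+d\,i_X$.
\emph{Cartan's formula} says that
\begin{equation}\label{eq:cartan}
(\Lie_X\omega)(c)=\rho(X)\bigl(\omega(c)\bigr)-\omega([X,c]).
\end{equation}
Both sides are $C^\infty(M)$-linear in $c$, so it is enough to check it for
$c=X_1\wedge\dots\wedge X_k$. Take $X_0=X$ in \eqref{eq:d}. The terms with
$i=0$ form the right side of \eqref{eq:cartan}, and the other terms form
$-(d\,i_X\omega)(c)$.

\subsection{Odd forms}
Let $\Or$ be the orientation line bundle of $E$. Each local orientation $o$
of $E$ is a nowhere vanishing local section of $\Or$, and the opposite
orientation is $-o$. An \emph{odd $k$-form} (cf.\ \cite{dR}) is a section of
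$\bigwedge^kE^*\otimes\Or$. Locally it is $\omega\otimes o$, and we let $d$,
$i_a$, and, for $k=0$, $\rho(X)$ act on the factor $\omega$. This is
consistent, since two local orientations differ by a locally constant sign.
Thus everything in \ref{sec:cartan} holds for odd forms. We write
$\Omega^k(E;\Or)$ for the space of odd $k$-forms and $H^k(E;\Or)$ for their
cohomology.

An \emph{odd volume form} $|\mu|$ is given locally by a nowhere vanishing
$n$-form $\mu$, determined up to sign. We identify it with the odd form
$\mu\otimes o_\mu$, where $o_\mu$ is the orientation defined by $\mu$; this
expression is unchanged when $\mu$ is replaced by $-\mu$. One always exists:
choose a fibre metric and take the wedge product of a local orthonormal
coframe. Any two differ by a positive function. The \emph{divergence}
$\dv=\dv_{|\mu|}$ is defined by $\Lie_X|\mu|=\dv(X)\,|\mu|$.

\section{The homology defined by odd volume forms}

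\subsection{The operator of an odd volume form}
Fix $|\mu|$. The wedge pairing
$\bigwedge^kE\times\bigwedge^{n-k}E\to\bigwedge^nE$ is nondegenerate, so the
map
\[
\st\colon\A^k(E)\to\Omega^{n-k}(E;\Or),\qquad
\st a=i_a|\mu|=|\mu|(a\wedge\,\cdot\,),
\]
is bijective. In \cite{GMM} the operator $\p=\p_{|\mu|}$ is specified by
$\Lie_a|\mu|=-i_{\p a}|\mu|$. As $d|\mu|=0$ for reasons of degree, this
condition reads
\begin{equation}\label{eq:def}
\st\p a=(-1)^{|a|}\,d\,\st a.
\end{equation}
It therefore defines exactly one operator $\p$. This operator has degree
$-1$, and $d^2=0$ gives $\p^2=0$. Cartan's formula now takes the following
form.

\begin{lemma}\label{lem}
For all $X\in\Sec(E)$ and $a\in\A(E)$,
\begin{equation}\label{eq:key}
\p(X\wedge a)+X\wedge\p a=-[X,a]-\dv(X)\,a.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\st$ gives $\st(X\wedge a)=(-1)^{|a|}i_X\st a$. Hence, by
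\eqref{eq:def}, $\st$ maps the left side of \eqref{eq:key} to
$-d\,i_X\st a-i_X\,d\,\st a=-\Lie_X\st a$. Using \eqref{eq:cartan} first for
$\st a$ and then for $|\mu|$, we find
\begin{align*}
(\Lie_X\st a)(c)
&=\rho(X)\bigl(|\mu|(a\wedge c)\bigr)-|\mu|(a\wedge[X,c])\\
&=(\Lie_X|\mu|)(a\wedge c)+|\mu|([X,a]\wedge c).
\end{align*}
That is, $\Lie_X\st a=\st\bigl(\dv(X)\,a+[X,a]\bigr)$.
\end{proof}

\begin{theorem}\label{thm:gen}
For every odd volume form $|\mu|$ there is exactly one operator $\p_{|\mu|}$
on $\A(E)$ with $\Lie_a|\mu|=-i_{\p_{|\mu|}a}|\mu|$ for all $a$. It is a
generating operator of square zero.
\end{theorem}

\begin{proof}
Only \eqref{eq:gen} remains to be shown. Fix $b$, of degree at most $n$, and
consider the error
\[
D(a)=(-1)^{|a|}\bigl(\p(a\wedge b)-\p a\wedge b\bigr)-a\wedge\p b-[a,b].
\]
Write \eqref{eq:key} for $a\wedge b$, and subtract \eqref{eq:key} for $a$
multiplied on the right by $b$. The divergence cancels and leaves
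\[
\p(X\wedge a\wedge b)-\p(X\wedge a)\wedge b
=-X\wedge\bigl(\p(a\wedge b)-\p a\wedge b\bigr)-a\wedge[X,b].
\]
Insert this and \eqref{eq:leibniz} into $D(X\wedge a)$. The two terms
containing $a\wedge[X,b]$ cancel, so
\[
D(X\wedge a)=X\wedge D(a).
\]
We have $D(1)=0$, because $\p1=0$ and $[1,b]=0$. Hence $D$ vanishes on all
products $X_1\wedge\dots\wedge X_k$. It is additive and local, so it
vanishes in every positive degree. Finally, $X\wedge D(f)=D(fX)=0$ for all
$X$. Since $D(f)$ has degree $|b|-1<n$, this forces $D(f)=0$.
\end{proof}

\subsection{Independence and duality}\label{sec:indep}
By \eqref{eq:def}, the bijection $\st$ maps cycles onto closed odd forms and
boundaries onto exact ones. The complex of odd forms does not involve
$|\mu|$. If $\bigwedge^nE^*$ is trivializable, a global orientation $o$
identifies it with the complex of ordinary forms, by
$\omega\mapsto\omega\otimes o$. This proves:

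\begin{theorem}\label{thm:hom}
For every odd volume form, $H_k(E,\p_{|\mu|})\cong H^{n-k}(E;\Or)$. In
particular, the homology does not depend on $|\mu|$. If $\bigwedge^nE^*$ is
trivializable, then $H_k(E,\p_{|\mu|})\cong H^{n-k}(E,d)$. \qed
\end{theorem}

The comparison of two choices is explicit. Replacing $|\mu|$ by $F|\mu|$,
with $F>0$, replaces $\st a$ by $\st(Fa)$, so
\begin{equation}\label{eq:gauge}
\p_{F|\mu|}\,a=F^{-1}\,\p_{|\mu|}(Fa).
\end{equation}

\subsection{Remark}\label{rem:credit}
The argument in \ref{sec:indep} is not new. That homology is cohomology with
coefficients in a line bundle is noted in \cite[Section 4]{Xu} and proved in
general in \cite[Theorem 4]{Hu1}. The description of $\st$ as the adjoint of
the wedge pairing is that of \cite{Hu2}. Identity \eqref{eq:key} is the case
of \eqref{eq:gen} in which one argument has degree one, and it is usually
obtained from \eqref{eq:gen}; we have gone the other way. Reduction to
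generators is a standard device. The uses of it closest to ours are the
associativity check in \cite[2.1]{MN}, made there to construct a generating
operator, and the step in \cite[4.4]{Ma} where $i_X$ is moved through the
double commutator $[[i_a,d],i_b]$.

\subsection{Remark}
The Jacobi identity and the flatness of $\Or$ entered only through $d^2=0$,
which played no role in the proof of \eqref{eq:gen}. Let $\nabla$ be any
$E$-connection on $\bigwedge^nE$. Replace $\Or$ by $\bigwedge^nE$, the action
of $\rho(X)$ on $\Or$ by $\nabla_X$, and $|\mu|$ by the identity map of
$\bigwedge^nE$. The same lines then show that \eqref{eq:def} defines a
generating operator. So they also prove the passage from connections to
generating operators in \cite{Xu} and \cite[Theorem 1.8]{Hu2}.

\section{Divergences and modular classes}

\subsection{Rules for the divergence}
Taking $a=1$ in \eqref{eq:key} gives $\p X=-\dv(X)$. Taking $a=f$ then gives
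\begin{equation}\label{eq:div1}
\dv(fX)=f\dv(X)+\rho(X)f.
\end{equation}
Taking $a=Y$ gives $\p(X\wedge Y)=\dv(Y)X-\dv(X)Y-[X,Y]$. This section has
zero divergence, because $\p^2=0$. By \eqref{eq:div1} that means
\begin{equation}\label{eq:div2}
\dv([X,Y])=\rho(X)\dv(Y)-\rho(Y)\dv(X).
\end{equation}
Lastly, \eqref{eq:gauge} and \eqref{eq:div1} give
\begin{equation}\label{eq:div3}
\dv_{F|\mu|}(X)=\dv_{|\mu|}(X)+\rho(X)\log F.
\end{equation}

\subsection{The class of a morphism}
From here on we follow \cite[Section 4]{GMM}; see also \cite{KSW}. Let
$\kappa\colon E_1\to E_2$ be a morphism of Lie algebroids over the identity
of $M$, so that $\kappa$ preserves brackets and $\rho_2\circ\kappa=\rho_1$.
Choose odd volume forms on $E_1$ and $E_2$, with divergences $\dv_1$ and
$\dv_2$, and put
\[
\phi_\kappa(X)=\dv_2(\kappa X)-\dv_1(X),\qquad X\in\Sec(E_1).
\]
By \eqref{eq:div1}, $\phi_\kappa$ is $C^\infty(M)$-linear, hence a $1$-form.
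By \eqref{eq:div2} it is closed. If the two volume forms are multiplied by
$F_1$ and $F_2$, then by \eqref{eq:div3} it changes by $d\log(F_2/F_1)$.
With one more odd volume form chosen on $TM$, the definition gives
$\phi_\kappa=\phi_{\rho_1}-\kappa^*\phi_{\rho_2}$. We have obtained:

\begin{theorem}\label{thm:mod}
The class $\Mod(\kappa)=[\phi_\kappa]\in H^1(E_1,d)$ does not depend on the
odd volume forms, and $\Mod(\kappa)=\Mod(\rho_1)-\kappa^*\Mod(\rho_2)$. \qed
\end{theorem}

\subsection{The class of the anchor}
Evens, Lu, and Weinstein \cite{ELW} let $E$ act on the line bundle
$Q=\bigwedge^nE\otimes\bigwedge^{\mathrm{top}}T^*M$ by
\[
\nabla_X(\Lambda\otimes\nu)
=[X,\Lambda]\otimes\nu+\Lambda\otimes\Lie_{\rho(X)}\nu.
\]
The bundle $Q\otimes Q$ has a nowhere vanishing section $t$. Their modular
class is $[\theta]$, where $\nabla_Xt=2\theta(X)\,t$ for the induced action.

\begin{theorem}\label{thm:elw}
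The class $\Mod(\rho)$ of the anchor $\rho\colon E\to TM$ is the modular
class of Evens, Lu, and Weinstein.
\end{theorem}

\begin{proof}
Let $\mu$ and $\nu$ be local representatives of odd volume forms on $E$ and
$TM$, and define $\Lambda$ by $\mu(\Lambda)=1$. Formula \eqref{eq:cartan}
with $\omega=\mu$ and $c=\Lambda$ gives
$[X,\Lambda]=-\dv_{|\mu|}(X)\Lambda$. So $s=\Lambda\otimes\nu$ satisfies
$\nabla_Xs=\phi_\rho(X)\,s$. Since $s$ is determined up to sign,
$t=s\otimes s$ is a global nowhere vanishing section, and for it
$\theta=\phi_\rho$.
\end{proof}

\end{document}
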